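# REMARKS ON THE NEF CONES OF SYMMETRIC PRODUCTS OF CURVES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C$ be a very general curve of genus $g$, let $d\le g/2$, and put $\nu=g-2d+2$. The minimal pencils on $C$ show that $\theta-tx$ is not nef on the symmetric product $C_d$ for $t\ge\nu+1$. Nef classes on Hilbert schemes of $K3$ surfaces show that it is nef for $t$ up to about $\nu/2$. We prove that it is nef for $t=\frac34\nu\,\bigl(1-30\sqrt{\nu/(g-1)}\bigr)$. The exact boundary of the nef cone is not determined.

## 1. Introduction

The symmetric product $C_d$ of a smooth complex projective curve $C$ of genus $g$ carries two natural divisor classes. One is the ample class $x$ of $p+C_{d-1}$, and the other is the pull-back $\theta$ of the theta divisor. For very general $C$ they span the Néron–Severi space, and one boundary ray of the nef cone is generated by $dgx-\theta$, *cf.* [P]. To describe the cone is therefore to compute
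$$
t(C,d)=\max\{t\in\mathbb R:\ \theta-tx\ \text{ is nef on } C_d\}.
$$

If $d\ge g/2+1$, the Abel–Jacobi map contracts a curve, and $t(C,d)=0$. For $d=2$ the problem goes back to Kouvidakis [K]. For $g\ge10$ it was reduced in [CK] to Nagata's conjecture, *see* also [R], and a proof of that conjecture is announced in [O]. The first degree below the gonality was treated by Pacienza in even genus, *cf.* [P].

**Theorem 1 (Pacienza).** *A very general curve $C$ of genus $2k$ has $t(C,k)=2$.*

For $2<d<g/2$ the problem is open in general; *see* [Ms] for related results on the effective cone. We are concerned with the upper part of this range. Put
$$
\nu=g-2d+2 .
$$
The divisors subordinate to a $g^1_e$ form a curve in $C_d$ on which $x$ and $\theta$ have degrees $\binom{e-1}{d-1}$ and $g\binom{e-2}{d-1}$, *cf.* [ACGH, Lemma VIII.3.2]. Taking $e=[(g+3)/2]$, we obtain
$$
t(C,d)\le\nu\quad(g\text{ even}),\qquad t(C,d)<\nu+1\quad(g\text{ odd}).\tag{1}
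$$
For a lower bound, one can place $C$ on a $K3$ surface $S$ and restrict to $C_d$ the nef classes on $S^{[d]}$ constructed by Bayer and Macrì [BM]. When $\nu$ is small compared to $g$, this gives about $\nu/2$, *see* Remark 7. Our result improves the leading coefficient.

**Theorem 2.** *Let $2\le d\le g/2$. Let $C$ be a very general curve of genus $g$, or any smooth curve of genus $g$ whose class generates the Picard group of a $K3$ surface. Then*
$$
t(C,d)\ \ge\ \frac34\,\nu\left(1-30\sqrt{\frac{\nu}{g-1}}\right).
$$

There is no condition on the parity of $g$. The bound is better than $\nu/2$ whenever $\nu<(g-1)/8100$, so in a range of degrees whose length is linear in $g$.

**Corollary 3.** *Suppose that $g-2d\to\infty$ and $d/g\to1/2$. Then, for very general $C$,*
$$
\frac34\le\liminf\frac{t(C,d)}{g-2d}\le\limsup\frac{t(C,d)}{g-2d}\le1 .
$$

This falls short of computing the nef cone. It reduces the ratio between the two bounds from $2$ to $4/3$, and we do not know whether the limit exists.

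The proof runs as follows. Take a curve in $C_d$ on which $\theta-\nu x$ is negative. We add fewer than $\nu$ auxiliary points of $S$ to each of its divisors, so that the resulting scheme fails to impose independent conditions on $|C|$. This step is a form of Reider's method, *compare to* [AB]. By the argument of Lazarsfeld and Mukai, *cf.* [L1] and [Mu], at least $\nu/2$ points are needed. Each of them contributes one unit to the ratio $\theta/x$. The new step is an estimate of how fast the auxiliary points must move, which uses that the original divisors stay on the fixed curve $C$. It raises the contribution of each point to nearly $3/2$.

## 2. Families of sheaves on a $K3$ surface

From now on $S$ is a $K3$ surface with $\operatorname{Pic}(S)=\mathbb ZH$, where $H$ is ample, $H^2=2n$ and $n=g-1$. A Chern character $(\rho,cH,s)$ is written $(\rho,c,s)$, and the slope of a sheaf is $c/\rho$. We denote by $T$ a smooth connected projective curve, and by $p$ and $q$ the projections from $S\times T$ to $S$ and to $T$.

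**Notation.** Let $\mathcal P$ be a coherent sheaf on $S\times T$, flat over $T$ and with support finite over $T$. Its *length* is the rank of $q_*\mathcal P$. We put
$$
\deg\mathcal P=\deg q_*\mathcal P,\qquad x(\mathcal P)=\frac{[\mathcal P]\cdot p^*H}{2n}\ \ge0,
$$
where $[\mathcal P]$ is the associated one-cycle. Both numbers are additive, and $\deg\mathcal P(H)=\deg\mathcal P+2n\,x(\mathcal P)$. For a flat family $\mathcal W\subset S\times T$ of subschemes of length $\ell$, we put
$$
x(\mathcal W)=x(\mathcal O_{\mathcal W}),\qquad\delta(\mathcal W)=-\deg\mathcal O_{\mathcal W},\qquad\theta(\mathcal W)=(n+\ell)\,x(\mathcal W)-\delta(\mathcal W).
$$
By Riemann–Roch,
$$
\operatorname{ch}(Rp_*I_{\mathcal W})=\chi(\mathcal O_T)\,(1,0,-\ell)+\bigl(0,-x(\mathcal W),\delta(\mathcal W)\bigr).\tag{2}
$$

If $\mathcal W\subset C\times T$ for a smooth curve $C\in|H|$, then $x(\mathcal W)$ and $\theta(\mathcal W)$ are the degrees of $x$ and $\theta$ on the induced map $T\to C_\ell$. Indeed, $\delta(\mathcal W)$ is the degree of half the diagonal, whose class is $(g+\ell-1)x-\theta$.

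We use the tilted categories of [Br]. For $\beta\in\mathbb Q$, let $\mathcal A_\beta\subset D^b(S)$ consist of the complexes $A$, with cohomology only in degrees $-1$ and $0$, such that:

- $\mathcal H^{-1}(A)$ is torsion-free, with all Harder–Narasimhan slopes $\le\beta$;
- $\mathcal H^0(A)$ modulo torsion has all Harder–Narasimhan slopes $>\beta$.

This is a noetherian heart of a bounded $t$-structure, *cf.* [Br] and [AP, Proposition 5.0.1]. For a real number $\pi\ge n\beta^2$, define
$$
I(\rho,c,s)=c-\beta\rho,\qquad R(\rho,c,s)=s-\pi\rho .
$$
The function $I$ is non-negative on $\mathcal A_\beta$, and its set of values is discrete. If $I(A)=0$, then $\mathcal H^0(A)$ has finite support, and $\mathcal H^{-1}(A)$ is zero or semistable of slope $\beta$. Bogomolov's inequality $s\le nc^2/\rho$ for semistable sheaves then gives
$$
I(A)=0\ \Longrightarrow\ R(A)\ge0.\tag{3}
$$
A non-zero subobject in $\mathcal A_\beta$ of a torsion-free sheaf is again a torsion-free sheaf, and has $I>0$.

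We need the following special case of [AP, Theorem 2.6.1 and Proposition 3.3.2], *see* also [BM, Section 3].

**Theorem 4 (Abramovich–Polishchuk).** *Let $\mathcal E$ be a $T$-flat coherent sheaf on $S\times T$ all of whose fibres belong to $\mathcal A_\beta$. If $L$ is a sufficiently high power of an ample line bundle on $T$, then $Rp_*(\mathcal E\otimes q^*L)\in\mathcal A_\beta$.*

The next statement is a variant of the Positivity Lemma of [BM], in which special fibres are allowed to be unstable.

**Proposition 5.** *Let $\mathcal E$ be a flat family over $T$ of torsion-free sheaves in $\mathcal A_\beta$ with Chern character $v$. Put $w=\operatorname{ch}(Rp_*\mathcal E)$ and*
$$
f=R-\frac{R(v)}{I(v)}\,I .
$$
*Suppose that, for infinitely many $t\in T$, every subobject $F$ of $\mathcal E_t$ has $f(F)\le0$. Then $f(w)\le0$. The hypothesis holds whenever $I(v)$ is the least positive value of $I$.*

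**Proof.** For suitable $L$, the complex $G=Rp_*(\mathcal E\otimes q^*L)$ is a torsion-free sheaf in $\mathcal A_\beta$. Its Chern character is $w+(\deg L)v$, so $f(G)=f(w)$.

Let $K$ be a non-zero subobject of $G$. The adjoint map $p^*K\to\mathcal E\otimes q^*L$ is non-zero, and its target is torsion-free. Hence the induced map $K\to\mathcal E_t$ is non-zero for all but finitely many $t$. Choose such a $t$ among those in the hypothesis. The image of $K\to\mathcal E_t$ in $\mathcal A_\beta$ has $f\le0$ and $I>0$. Its kernel $K'$ therefore satisfies $f(K')\ge f(K)$ and $I(K')<I(K)$. Starting from $K=G$, we reach the zero object in finitely many steps, so $f(G)\le0$.

If $I(v)$ is the least positive value of $I$, the quotient of $\mathcal E_t$ by a non-zero subobject $F$ has $I=0$. By (3), it has $f\ge0$, and so $f(F)\le0$. $\square$

**Corollary 6.** *For every flat family $\mathcal W$ of subschemes of length $\ell$ and every integer $l\ge1$,*
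$$
\delta(\mathcal W)\le\Bigl(\frac nl+l\ell\Bigr)\,x(\mathcal W).
$$

**Proof.** Apply Proposition 5 and (2) to $I_{\mathcal W}$, with $\beta=-1/l$ and $\pi=n/l^2$. $\square$

**Remark 7.** Corollary 6 says that certain classes on $S^{[\ell]}$ are nef, and is a consequence of [BM]. For $\ell=d$ and $l=2$ it gives $t(C,d)\ge(\nu-3)/2$ for smooth $C\in|H|$.

## 3. Completing a family by auxiliary points

In this section and the next we assume that $\nu\ge2$ and
$$
\eta:=\sqrt{\nu/n}<1/30 .
$$
Note that $2d=n+3-\nu$. Put $\sigma=(2\eta+\eta^2)n$. Corollary 6 with $l=\lceil1/\eta\rceil$ gives
$$
\delta(\mathcal W)\le\sigma\,x(\mathcal W)\quad\text{for every family }\mathcal W\text{ of length at most }\nu.\tag{4}
$$

We call a finite subscheme $X\subset S$ *dependent* if $H^1(S,I_X(H))\ne0$. Equivalently, there is a non-split extension
$$
0\to\mathcal O_S(-H)\to E\to I_X\to0.\tag{5}
$$

Every such $E$ is slope-stable. Indeed, a subsheaf of rank one and non-negative slope would map isomorphically onto an ideal $I_{X'}\subset I_X$ of finite colength, so (5) would split over $I_{X'}$. This is impossible, because the restriction map $\operatorname{Ext}^1(I_X,\mathcal O_S(-H))\to\operatorname{Ext}^1(I_{X'},\mathcal O_S(-H))$ is injective.

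If $X$ has length $e$, then $\operatorname{ch}E=(2,-1,n-e)$. As in [L1] and [Mu], stability gives $2n+8-4e=\chi(E,E)\le2$, that is,
$$
e\ge d+\nu/2.\tag{6}
$$

**Proposition 8.** *Let $\mathcal Z$ be a flat family of subschemes of length $d$ with $\theta(\mathcal Z)<\nu\,x(\mathcal Z)$. Then a general member $Z$ of the family is contained in a dependent subscheme of length less than $d+\nu$.*

**Proof.** Put $b=n+d-\nu$, so that $\delta(\mathcal Z)>b\,x(\mathcal Z)$. Take
$$
\beta=-\frac23,\qquad\pi=\frac23b-d=\frac{n-1-\nu}2\ \ge\ \frac49n .
$$
For $v=(1,0,-d)$ we have $f=R+bI$, and (2) gives $f(w)=\delta(\mathcal Z)-b\,x(\mathcal Z)>0$. By Proposition 5, for general $Z$ there is an exact sequence $0\to F\to I_Z\to Q\to0$ in $\mathcal A_\beta$ with $f(F)>0>f(Q)$.

We have $I(F)>0$, and $I(Q)>0$ by (3). These two numbers lie in $\frac13\mathbb Z$ and add up to $2/3$, so $I(F)=1/3$. Each Harder–Narasimhan factor of the torsion-free sheaf $F$ has $I>0$, hence $F$ is slope-semistable. If $\rho$ is its rank, then $c=(1-2\rho)/3$ and $\rho\equiv2\pmod 3$. Bogomolov's inequality gives
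$$
f(F)\le n\Bigl(\frac49\rho-\frac49+\frac1{9\rho}\Bigr)-\pi\rho+\frac b3 .
$$
The right-hand side decreases with $\rho$. At $\rho=5$ it equals $2\nu+3-n/5$, which is negative. Therefore $\rho=2$ and $c=-1$.

The image of the morphism of sheaves $F\to I_Z$ has slope $>-2/3$. It is thus the ideal of a finite subscheme $X\supset Z$, say of length $e$. The kernel is a subsheaf of finite colength of $\mathcal O_S(-H)$. Hence $\operatorname{ch}_2F\le n-e$, and
$$
0<f(F)\le n-e-2\pi+\frac b3=d+\nu-e .
$$
Pushing out along the inclusion of the kernel into $\mathcal O_S(-H)$, we obtain an extension (5). It does not split, since $\operatorname{Hom}(F,\mathcal O_S(-H))=0$. $\square$

We fix a family $\mathcal Z$ as in Proposition 8. For each $e$, the pairs $(t,X)$ with $X$ dependent and $Z_t\subset X$ form a closed subset of $T\times S^{[e]}$. Let $e=d+r$ be the least length for which this subset dominates $T$. By (6) and Proposition 8,
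$$
\nu/2\le r\le\nu-1.\tag{7}
$$
A finite base change multiplies $x(\mathcal Z)$ and $\theta(\mathcal Z)$ by the same number. We may therefore assume that there is a flat family $\mathcal X\supset\mathcal Z$ of dependent subschemes of length $e$.

The cokernel $R^1q_*I_{\mathcal X}(H)$ of the evaluation map $H^0(S,H)\otimes\mathcal O_T\to q_*\mathcal O_{\mathcal X}(H)$ has positive rank. Choose a quotient line bundle $M^{-1}$ of it, and let
$$
\lambda:q_*\mathcal O_{\mathcal X}(H)\to M^{-1}
$$
be the resulting surjection. We put $\mathcal R=I_{\mathcal Z}/I_{\mathcal X}$. From now on, the letters $x$ and $\theta$ stand for the numbers $x(\mathcal Z)$ and $\theta(\mathcal Z)$, and we write
$$
x'=x(\mathcal R),\qquad m=\deg M,\qquad\varepsilon=x+x'-\frac m2 .
$$

**Proposition 9.** *Every subsheaf $\mathcal P\subset\mathcal R(H)$ of length $\ell$ satisfies*
$$
\deg\mathcal P\le\sigma x'-\ell m .
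$$

**Proof.** Over the generic point of $T$, the kernel of $\lambda$ contains no non-zero $\mathcal O_{\mathcal X}$-submodule of $\mathcal R(H)$. Otherwise $\lambda$ would factor through a shorter subscheme containing $Z$. That subscheme would be dependent, against the choice of $e$.

It follows that the morphism of $q_*\mathcal O_{\mathcal X}$-modules
$$
q_*\mathcal O_{\mathcal X}\to(q_*\mathcal P)^\vee\otimes M^{-1},\qquad a\mapsto\lambda(a\,\cdot\,),
$$
is generically surjective, since the elements of $q_*\mathcal P$ annihilated by its image form a submodule of $\ker\lambda$. The image is $q_*\mathcal O_{\mathcal W}$ for a flat subfamily $\mathcal W\subset\mathcal X$ of length $\ell$, with the same one-cycle as $\mathcal P$. Comparing degrees, we get $-\delta(\mathcal W)\le-\deg\mathcal P-\ell m$. We conclude by (4), as $x(\mathcal W)\le x'$. $\square$

**Proposition 10.** *We have $\varepsilon\ge0$ and*
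$$
\theta\ \ge\ rx+\frac37\,nx'+\frac14\,n\varepsilon .\tag{8}
$$
*In particular, $m\ge0$.*

**Proof.** By relative duality, the surjection $R^1q_*I_{\mathcal X}(H)\to M^{-1}$ defines an extension
$$
0\to\mathcal O(-H)\otimes q^*M^{-1}\to\mathcal E\to I_{\mathcal X}\to0
$$
which is non-split on every fibre. All the fibres of $\mathcal E$ are thus stable, with Chern character $v=(2,-1,n-e)$. They lie in $\mathcal A_{-2/3}$, and $I(v)=1/3$. Modulo multiples of $v$, formula (2) gives
$$
w\equiv-m\,(1,-1,n)+\bigl(0,-x-x',\delta(\mathcal X)\bigr)\equiv\Bigl(0,\,-\varepsilon,\ \delta(\mathcal X)-\frac m2(n+e)\Bigr).
$$
By Proposition 5, for every $\pi\ge4n/9$,
$$
\delta(\mathcal X)-\frac m2(n+e)+3\varepsilon\,(n-e-2\pi)\le0 .
$$
Letting $\pi\to\infty$, we find $\varepsilon\ge0$. Taking $\pi=4n/9$, we find
$$
\deg\mathcal O_{\mathcal X}(H)=2n(x+x')-\delta(\mathcal X)\ \ge\ (n-e)(x+x')+\Bigl(\frac43n-2e\Bigr)\varepsilon .
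$$

On the other hand, $\deg\mathcal O_{\mathcal Z}(H)=\theta+(n-d)x$, and $\deg\mathcal R(H)\le\sigma x'-rm$ by Proposition 9. These two degrees add up to $\deg\mathcal O_{\mathcal X}(H)$. Substituting $m=2(x+x'-\varepsilon)$, we obtain
$$
\theta\ \ge\ rx+(n-d+r-\sigma)\,x'+\Bigl(\frac43n-2d-4r\Bigr)\varepsilon .
$$
By (7), the coefficient of $x'$ is at least $n/2-\sigma\ge3n/7$, and that of $\varepsilon$ is at least $n/3-3\nu\ge n/4$. This proves (8). Finally, $\varepsilon\le4\theta/n\le4\eta^2x\le x$, so $m\ge0$. $\square$

## 4. Proof of Theorem 2 and consequences

So far we have not used that the family $\mathcal Z$ lies on a fixed curve. Let $C\in|H|$ be smooth. For effective divisors $\mathcal D_1,\mathcal D_2$ on $C\times T$, finite of degrees $\ell_1,\ell_2$ over $T$, put
$$
\langle\mathcal D_1,\mathcal D_2\rangle=\tfrac12\bigl(\ell_1\,x(\mathcal D_2)+\ell_2\,x(\mathcal D_1)-\mathcal D_1\cdot\mathcal D_2\bigr).
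$$
This pairing is biadditive. By adjunction,
$$
\mathcal D^2=2\delta(\mathcal D)-2n\,x(\mathcal D),\qquad\text{hence}\qquad\langle\mathcal D,\mathcal D\rangle=\theta(\mathcal D)\ge0 .\tag{9}
$$
The last inequality is that of Castelnuovo and Severi.

**Proof of Theorem 2.** Surfaces $S$ as in Section 2 exist for every $g$. A class which is nef on one fibre of a family is nef on the very general fibre, *cf.* [L2, Proposition 1.4.14]. So it suffices to treat a smooth curve $C\in|H|$. The theta class is nef, so we may assume that $\eta<1/30$.

Let $T\to C_d$ be a non-constant map, and let $\mathcal Z\subset C\times T$ be the corresponding divisor. We have to prove that
$$
\theta\ge\tfrac34\,\nu\,(1-30\eta)\,x .
$$
We may assume that $\theta<\nu x$, and we use the notation of Section 3.

*Step 1: the auxiliary points on $C$.* Let $\mathcal Y$ be the closure of the generic fibre of $\mathcal X\cap(C\times T)$. It is a divisor on $C\times T$ of the form $\mathcal Y=\mathcal Z+\mathcal D$, with $\mathcal D$ effective. After a further base change,
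$$
\mathcal D=z_1+\dots+z_k,\qquad0\le k\le r,
$$
where the $z_i$ are sections of $C\times T\to T$, not necessarily distinct.

The sheaf $\mathcal P_\emptyset=(I_{\mathcal Y}/I_{\mathcal X})(H)$ has length $r-k$. The equation of $C$ is a global section of it, which generates it over the generic point of $T$. The subsheaf generated by this section is the structure sheaf of a flat family of length $r-k$, with the same one-cycle as $\mathcal P_\emptyset$. By (4),
$$
\deg\mathcal P_\emptyset\ge-\sigma x'.\tag{10}
$$

*Step 2: averaging over subdivisors.* For $B\subset\{1,\dots,k\}$, put $\mathcal Y_B=\mathcal Y-\sum_{i\in B}z_i$ and
$$
\mathcal P_B=(I_{\mathcal Y_B}/I_{\mathcal X})(H)\subset\mathcal R(H).
$$
We have $H|_C=K_C$. Removing the sections one at a time, we filter $\mathcal P_B/\mathcal P_\emptyset$ by the line bundles
$$
\mathcal O_{z_i}\Bigl(K_C-\mathcal Y+\sum_{j\in B,\ j\le i}z_j\Bigr),\qquad i\in B .
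$$
Since $z_i^2=-K_C\cdot z_i$, it follows that
$$
\deg\mathcal P_B=\deg\mathcal P_\emptyset-\sum_{i\in B}\mathcal Y\cdot z_i+\sum_{i,j\in B,\ j<i}z_i\cdot z_j .
$$
Proposition 9 and (10) now give
$$
(r-k+|B|)\,m\ \le\ 2\sigma x'+\sum_{i\in B}\mathcal Y\cdot z_i-\sum_{i,j\in B,\ j<i}z_i\cdot z_j .
$$
We average this inequality over all $2^k$ subsets $B$ and multiply by $2$. The left-hand side becomes $(2r-k)m$, which is at least $rm$ because $m\ge0$. By (9), the sum of $z_i\cdot z_j$ over all pairs $j<i$ is $\delta(\mathcal D)$. Therefore
$$
rm\ \le\ 4\sigma x'+\mathcal Y\cdot\mathcal D-\tfrac12\delta(\mathcal D)
\ =\ 4\sigma x'+\mathcal Z\cdot\mathcal D+\tfrac32\delta(\mathcal D)-2n\,x(\mathcal D).\tag{11}
$$

*Step 3: conclusion.* Inequality (9) for the divisor $2\mathcal Z+3\mathcal D$ reads $-2\langle\mathcal Z,\mathcal D\rangle\le\frac23\theta+\frac32\theta(\mathcal D)$. In other words,
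$$
\mathcal Z\cdot\mathcal D\ \le\ d\,x(\mathcal D)+kx+\tfrac23\theta+\tfrac32\theta(\mathcal D).
$$
We insert this into (11) and use $\theta(\mathcal D)+\delta(\mathcal D)=(n+k)\,x(\mathcal D)$. The resulting coefficient of $x(\mathcal D)$ is
$$
d+\tfrac32(n+k)-2n=\tfrac12(3-\nu+3k)\le\nu .
$$
Since $0\le x(\mathcal D)\le x'$, $k\le r<\nu$ and $m\ge2x-2\varepsilon$, we obtain
$$
rx\ \le\ \tfrac23\theta+(4\sigma+\nu)\,x'+2\nu\varepsilon .
$$
For $\eta<1/30$ we have
$$
4\sigma+\nu=(8\eta+5\eta^2)\,n\le20\eta\cdot\tfrac37n,\qquad2\nu=2\eta^2n\le20\eta\cdot\tfrac14n .
$$
By (8), it follows that $(4\sigma+\nu)x'+2\nu\varepsilon\le20\eta\,\theta$. Together with (7), this gives
$$
\frac\nu2\,x\ \le\ \Bigl(\frac23+20\eta\Bigr)\theta,
$$
and hence
$$
\theta\ \ge\ \frac{3\nu}{4(1+30\eta)}\,x\ \ge\ \frac34\,\nu\,(1-30\eta)\,x .\qquad\square
$$

**Proof of Corollary 3.** Under the hypotheses, $\nu/(g-1)\to0$ and $\nu/(g-2d)\to1$. Apply Theorem 2 and (1). $\square$

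By (9), Theorem 2 can also be read as a sharpening of the Castelnuovo–Severi inequality.

**Corollary 11.** *Let $C$ and $d$ be as in Theorem 2, and let $T$ be any smooth projective curve. An effective divisor $\mathcal Z\subset C\times T$, finite of degree $d$ over $T$ and of degree $d'$ over $C$, satisfies*
$$
\mathcal Z^2\ \le\ 2dd'-\frac32\,\nu\left(1-30\sqrt{\frac\nu{g-1}}\right)d' .
$$

**Remark 12.** The factor $3/4$ comes from Step 3. For the curves which give the upper bound (1), it is $\mathcal Z+\mathcal D$ that is isotropic for the pairing $\langle\ ,\ \rangle$. Our argument does not exclude families for which $2\mathcal Z+3\mathcal D$ is nearly isotropic instead.

## References

[AP] D. Abramovich, A. Polishchuk, *Sheaves of $t$-structures and valuative criteria for stable complexes*, J. Reine Angew. Math. 590 (2006), 89–130.

[ACGH] E. Arbarello, M. Cornalba, P. A. Griffiths, J. Harris, *Geometry of algebraic curves I*, Grundlehren Math. Wiss. 267, Springer, 1985.

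[AB] D. Arcara, A. Bertram, *Reider's theorem and Thaddeus pairs revisited*, in: Grassmannians, moduli spaces and vector bundles, Clay Math. Proc. 14, Amer. Math. Soc., 2011.

[BM] A. Bayer, E. Macrì, *Projectivity and birational geometry of Bridgeland moduli spaces*, J. Amer. Math. Soc. 27 (2014), 707–752.

[Br] T. Bridgeland, *Stability conditions on $K3$ surfaces*, Duke Math. J. 141 (2008), 241–291.

[CK] C. Ciliberto, A. Kouvidakis, *On the symmetric product of a curve with general moduli*, Geom. Dedicata 78 (1999), 327–343.

[K] A. Kouvidakis, *Divisors on symmetric products of curves*, Trans. Amer. Math. Soc. 337 (1993), 117–128.

[L1] R. Lazarsfeld, *Brill–Noether–Petri without degenerations*, J. Differential Geom. 23 (1986), 299–307.

[L2] R. Lazarsfeld, *Positivity in algebraic geometry I*, Springer, 2004.

[Mu] S. Mukai, *Symplectic structure of the moduli space of sheaves on an abelian or $K3$ surface*, Invent. Math. 77 (1984), 101–116.

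[Ms] Y. Mustopa, *Residuation of linear series and the effective cone of $C_d$*, Amer. J. Math. 133 (2011), 393–416.

[O] OpenAI, *Nagata's conjecture for plane curves*, preprint, 2026.

[P] G. Pacienza, *On the nef cone of symmetric products of a generic curve*, Amer. J. Math. 125 (2003), 1117–1135.

[R] J. Ross, *Seshadri constants on symmetric products of curves*, Math. Res. Lett. 14 (2007), 63–75.
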